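\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Optimal Individual Representation\\ in Approval-Based Committee Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Individual representation (IR) asks that every member of a cohesive group of voters approves as many committee members as the group deserves. It cannot be approximated in general, but Brill, Israel, Micha, and Peters showed that voter interval profiles admit $(2,4)$-IR committees, where the first parameter is multiplicative and the second additive. We improve this to the optimal $(2,1)$ and remove the domain restriction: a polynomial-time rule provides $(t,t-1)$-IR, together with PJR+, for \emph{every} profile, where $t$ is a combinatorial parameter called the star number. On every domain closed under cloning, the largest star number is exactly the best possible multiplicative factor. Moreover, on every domain closed under cloning and deleting candidates, the underlying algorithm attains every individual guarantee that is attainable at all. For voter interval profiles, we describe these guarantees explicitly for each committee size. Finally, we determine the exact trade-off between the approximation factors for IR and for extended justified representation.
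\end{abstract}

\section{Introduction}

In approval-based committee voting, $n$ voters each approve some candidates, and $k$ candidates are to be elected \citep{LS23}. A common requirement is \emph{proportionality}: a group of $\ell\cdot n/k$ voters who agree on $\ell$ candidates deserves $\ell$ seats. Axioms such as extended justified representation (EJR) \citep{ABC17} and proportional justified representation (PJR) \citep{SEL17} address this promise to the group as a whole, so some of its members may end up with no representative.

\citet{BIMP} proposed \emph{individual representation (IR)}, which makes the promise to each member. If $f_i$ is the largest number of seats deserved by a group containing voter~$i$, then $i$ should approve $f_i$ committee members. As this is not always possible, they introduced $(\alpha,\beta)$-IR, which asks for $(f_i-\beta)/\alpha$ members. They showed that no constants $\alpha,\beta$ work for all profiles, or even for all candidate interval profiles. Their main positive result is that $(2,4)$-IR can be achieved efficiently on the \emph{voter interval (VI)} domain of \citet{EL15}, while their examples show that $\alpha\ge2$ and $\beta\ge1$ are necessary there. Other work on interval domains concerns the core \citep{PS22}, lotteries over committees \citep{ABS26}, and maximizing the number of cohesive groups in which everybody has a representative \citep{CGLM26}. To our knowledge, the bound $(2,4)$ has not been improved. This leaves two questions: what is the optimal guarantee for VI, and what decides whether a domain admits a guarantee at all?

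In this paper, we answer both questions. The only obstacle to approximating IR turns out to be a \emph{star}: a voter approves $t$ candidates, each of which has a supporter who approves none of the other $t-1$. We call the largest such $t$ the \emph{star number} of the profile. It is a one-sided variant of the parameter of the same name in active learning \citep{HY15}, and it is closely related to the small neighborhood covers of \citet{ACC13}. Our algorithm uses reverse deletion, a standard technique for covering problems: starting from the least approved candidate, it discards every candidate that no voter needs. The main new step is a lemma that bounds the number of remaining candidates by the weight of an induced matching.

We show that, for every profile of star number $t$, one can efficiently give each voter $\floor{f_i/t}$ representatives while also satisfying PJR+, a strengthening of PJR (Theorem~\ref{thm:main}). The algorithm is optimal in two senses. Under mild closure assumptions on a domain, it attains every guarantee that is attainable there (Theorem~\ref{thm:universal}), and the best multiplicative factor equals the largest star number in the domain (Theorem~\ref{thm:lower}). We then turn to specific domains. VI profiles have star number at most two, so we obtain the optimal bound $(2,1)$. We also characterize the guarantees attainable on VI for each fixed committee size (Theorem~\ref{thm:fixedk}). Finally, we determine which approximation factors for IR and EJR can be combined (Theorem~\ref{thm:ejr}). In particular, no rule satisfying EJR gives a constant approximation of IR, even on VI.

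\section{Preliminaries}

Let $[t]=\{1,\dots,t\}$. We have a set $N=[n]$ of voters, a set $C$ of $m$ candidates, and a \emph{profile} $A=(A_1,\dots,A_n)$ of approval sets $A_i\subseteq C$. An \emph{election} is a pair $(A,k)$ with $k\in[m]$, and a \emph{committee} is a set of $k$ candidates. The \emph{supporters} of a candidate $c$ form the set $N(c)=\{i: c\in A_i\}$. For a positive integer $\ell$, a group $V\subseteq N$ is \emph{$\ell$-cohesive} if $|V|\ge\ell n/k$ and $|\bigcap_{i\in V}A_i|\ge\ell$. Let $f_i$ be the largest $\ell$ such that voter $i$ lies in an $\ell$-cohesive group, and $f_i=0$ if there is none.

The following notions are from \citet{BIMP}, \citet{ABC17}, and \citet{BP23}, respectively.

\begin{definition}
Let $\alpha\ge1$ and $\beta\ge0$. A committee $W$ provides
\begin{itemize}
\item \emph{$(\alpha,\beta)$-IR} if $\alpha|W\cap A_i|+\beta\ge f_i$ for all $i\in N$, and \emph{IR} if it provides $(1,0)$-IR;
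\item \emph{EJR} if, for all $\ell$, every $\ell$-cohesive group contains a voter $i$ with $|W\cap A_i|\ge\ell$;
\item \emph{PJR+} if $|W\cap\bigcup_{i\in V}A_i|\ge\ell$ for all $\ell\in[k]$, all $c\notin W$, and all $V\subseteq N(c)$ with $|V|\ge\ell n/k$.
\end{itemize}
\end{definition}

These conditions are preserved when candidates are added, so it suffices to construct sets of \emph{at most} $k$ candidates.

More generally, a \emph{guarantee} is a nondecreasing function $g\colon\mathbb N_0\to\mathbb N_0$ with $g(f)\le f$. A committee $W$ \emph{provides} $g$ if $|W\cap A_i|\ge g(f_i)$ for all $i$. Thus, $(\alpha,\beta)$-IR is the guarantee $g(f)=\max\{0,\lceil(f-\beta)/\alpha\rceil\}$. A \emph{domain} $\mathcal D$ is a set of profiles. A guarantee is \emph{attainable on $\mathcal D$ for size $k$} if every election $(A,k)$ with $A\in\mathcal D$ has a committee providing it. It is \emph{attainable on $\mathcal D$} if this holds for all $k$.

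To \emph{clone} a voter is to add a voter with the same approval set. To clone a candidate is to add a candidate with the same supporters. In our constructions, a \emph{party} is a set of $k$ candidates with the same supporters. If a party has at least $\ell n/k$ supporters, then each of them has $f_i\ge\ell$.

\section{Individual Representation in Arbitrary Profiles}

In this section, we prove our main result and show that it is optimal. We begin with the parameter that governs the approximation.

\begin{definition}[Star Number]
An \emph{induced matching} of size $r$ is a sequence $(i_1,x_1),\dots,(i_r,x_r)$ of voter--candidate pairs such that $x_b\in A_{i_a}$ if and only if $a=b$. It is a \emph{star} if some voter, its \emph{center}, approves all of $x_1,\dots,x_r$. We then call $i_1,\dots,i_r$ its \emph{tips}. The \emph{star number} $\sigma(A)$ is the largest size of a star in $A$, with $\sigma(A)=1$ if all approval sets are empty.
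\end{definition}

Every subsequence of an induced matching is an induced matching. This gives the only property of the star number that our upper bound uses.

\begin{observation}\label{obs:depth}
No voter approves more than $\sigma(A)$ candidates of an induced matching.
\end{observation}

Computing $f_i$ is NP-hard \citep{BIMP}. We therefore work with
\[
h_i=\max\bigl\{h\in\mathbb N_0:\ |\{c\in A_i: |N(c)|\ge hn/k\}|\ge h\bigr\},
\]
which is easy to compute. Since the $h$ candidates here need not share their supporters, we have $f_i\le h_i\le\min\{k,|A_i|\}$.

\subsection{A Deletion Algorithm}

Algorithm~\ref{alg:delete} receives a target for each voter. It considers the candidates from least to most approved, and it deletes a candidate unless this would take some voter below her target.

\begin{algorithm}[h]
\caption{Deletion with integer targets $0\le d_i\le h_i$}\label{alg:delete}
\begin{algorithmic}[1]
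\State number the candidates so that $|N(c_1)|\le\dots\le|N(c_m)|$
\State $U\gets C$
\For{$j=1$ to $m$}
  \If{$|U\cap A_i|>d_i$ for all $i\in N(c_j)$}
    \State $U\gets U\setminus\{c_j\}$
  \EndIf
\EndFor
\State \Return $U$
\end{algorithmic}
\end{algorithm}

Since $d_i\le|A_i|$, the inequality $|U\cap A_i|\ge d_i$ holds for every voter throughout. The difficulty is to bound the size of the output.

\begin{lemma}\label{lem:key}
Let $U$ be the output of Algorithm~\ref{alg:delete}. For every $X\subseteq U$, there is an induced matching $(i_1,x_1),\dots,(i_r,x_r)$ with $x_1,\dots,x_r\in X$ such that
\[
|X|\le\sum_{a=1}^r d_{i_a}
\qquad\text{and}\qquad
|N(x_a)|\ge h_{i_a}\cdot\frac nk\quad\text{for all }a\in[r].
\]
\end{lemma}

\begin{proof}
Call voter $i$ \emph{tight} in iteration $j$ if, at the start of that iteration, she approves exactly $d_i$ remaining candidates. From then on, no candidate that she approves is deleted, so she stays tight. Order the voters by the first iteration in which they are tight, breaking ties arbitrarily and putting voters who are never tight last. Every $c\in U$ has a supporter, since otherwise it would have been deleted. Let the \emph{guard} of $c$ be its first supporter in this order.

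We claim that the guard $i$ of a candidate $c_j\in U$ satisfies
\begin{equation}\label{eq:guard}
|U\cap A_i|=d_i\qquad\text{and}\qquad |N(c_j)|\ge h_i\cdot n/k .
\end{equation}
As $c_j$ was not deleted, one of its supporters is tight in iteration $j$. Hence, so is $i$, which gives the equality. Moreover, $U$ contains $c_j$ and every candidate in $A_i$ of index larger than $j$. Thus, at most $d_i-1<h_i$ candidates in $A_i$ have index larger than $j$. By definition, $A_i$ contains $h_i$ candidates with at least $h_in/k$ supporters each. One of them has index at most $j$, and the inequality follows from the numbering of the candidates.

We now construct the matching. Let $X_1=X$. While $X_a\neq\emptyset$, choose $x_a\in X_a$ whose guard comes \emph{last} among the guards of candidates in $X_a$. Let $i_a$ be this guard, and set $X_{a+1}=X_a\setminus A_{i_a}$. Since $x_a\in A_{i_a}$, the process ends after some number $r$ of steps. The sets $U\cap A_{i_a}$ cover $X$, so both inequalities of the lemma follow from~\eqref{eq:guard}.

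To see that the matching is induced, let $a<b$. Since $x_b\in X_{a+1}$, voter $i_a$ does not approve $x_b$. In particular, $i_a\ne i_b$. Since $x_b\in X_a$, the choice of $x_a$ implies that $i_b$ precedes $i_a$. But $i_a$ is the first supporter of $x_a$, so $i_b$ does not approve $x_a$.
\end{proof}

We are now ready for the main result. The rule needs neither the star number nor a geometric representation of the profile as input.

\begin{theorem}\label{thm:main}
There is a polynomial-time rule that, for every election $(A,k)$, returns a committee $W$ providing PJR+ and satisfying
\[
|W\cap A_i|\ \ge\ \floor{\frac{h_i}{\sigma(A)}}\ \ge\ \floor{\frac{f_i}{\sigma(A)}}\qquad\text{for all }i\in N .
\]
In particular, $W$ provides $(t,t-1)$-IR for every integer $t\ge\sigma(A)$.
\end{theorem}

\begin{proof}
For $\alpha\ge1$, let $U_\alpha$ be the output of Algorithm~\ref{alg:delete} with targets $d_i=\floor{h_i/\alpha}$. For every $X\subseteq U_\alpha$, Lemma~\ref{lem:key} and Observation~\ref{obs:depth} give
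\begin{equation}\label{eq:hall}
|X|\ \le\ \sum_{a=1}^r\frac{h_{i_a}}{\alpha}
\ \le\ \frac{k}{\alpha n}\sum_{a=1}^r|N(x_a)|
\ \le\ \frac{\sigma(A)}{\alpha}\cdot\frac kn\cdot\Bigl|\bigcup_{c\in X}N(c)\Bigr| .
\end{equation}
In particular, $|U_{\sigma(A)}|\le k$, so the individual guarantee can be met.

To obtain PJR+ as well, we use a standard payment argument \citep{PS20,BP24}. Give each voter a budget of $k/n$ and each candidate a price of $1$. A set $U$ is \emph{affordable} if the voters can pay for it, with each voter contributing only to candidates that she approves. By the max-flow min-cut theorem, this is the case if and only if $|X|\le\frac kn|\bigcup_{c\in X}N(c)|$ for all $X\subseteq U$. One maximum flow computation decides affordability and finds the payments.

The rule computes $U_1,U_2,\dots$ until it reaches an affordable set $U_s$. By~\eqref{eq:hall}, we have $s\le\sigma(A)\le m$, so every voter approves at least $\floor{h_i/\sigma(A)}$ members of $U_s$. The voters pay for $U_s$. Then, while the supporters of some unselected candidate have a total remaining budget of at least $1$, they buy that candidate. The resulting set $W$ has size at most $k$, since the total budget is $k$.

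Finally, let $c\notin W$ and $V\subseteq N(c)$ with $|V|\ge\ell n/k$. The voters in $V$ started with a budget of at least $\ell$ and have less than $1$ left. They have therefore spent more than $\ell-1$ on $W\cap\bigcup_{i\in V}A_i$, and this set has at least $\ell$ members. We fill any remaining seats arbitrarily.
\end{proof}

\begin{example}
Consider Example~1 of \citet{BIMP}, in which $n=8$, $k=2$, $N(c_1)=\{1,\dots,4\}$, $N(c_2)=\{5,\dots,8\}$, and $N(c_3)=\{2,\dots,7\}$. Every voter has $f_i=h_i=1$. With targets $d_i=1$, voters $1$ and $8$ prevent the deletion of $c_1$ and $c_2$, after which the most approved candidate $c_3$ is deleted. The set $\{c_1,c_2\}$ is affordable, so the rule returns it. It is the only IR committee.
\end{example}

\subsection{Optimality}

Lemma~\ref{lem:key} has a second use. If the algorithm keeps too many candidates, then the induced matching yields an election in which \emph{no} committee provides the desired guarantee.

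\begin{theorem}\label{thm:universal}
Let $\mathcal D$ be closed under cloning and deleting candidates, let $k\ge1$, and let $g$ be a guarantee. Then $g$ is attainable on $\mathcal D$ for size $k$ if and only if Algorithm~\ref{alg:delete} with targets $d_i=g(h_i)$ returns at most $k$ candidates for every election $(A,k)$ with $A\in\mathcal D$.
\end{theorem}

\begin{proof}
The ``if'' direction holds because $g(h_i)\ge g(f_i)$. Conversely, suppose that the output $U$ has more than $k$ candidates for some $A\in\mathcal D$. Apply Lemma~\ref{lem:key} to $X=U$. Delete all candidates other than $x_1,\dots,x_r$, and clone each $x_a$ into a party. The new profile is in $\mathcal D$. In it, the voters $i_1,\dots,i_r$ have pairwise disjoint approval sets, and the $f$-value of $i_a$ is at least her original value $h_{i_a}$. A committee providing $g$ would thus need at least $\sum_a g(h_{i_a})\ge|U|>k$ members.
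\end{proof}

On such domains, every attainable guarantee can therefore be attained in polynomial time, even with $h_i$ in place of $f_i$.

Next, we show that the constants in Theorem~\ref{thm:main} are the right ones. The constructions generalize the counterexamples of \citet{BIMP}. For $t\ge2$, let $P_{t,r}$ be the profile formed by $r$ disjoint stars of size $t$. It has $r$ centers, $rt$ tips, and $rt$ candidates. Each center approves the $t$ candidates of her star, and each tip approves only her own candidate.

\begin{lemma}\label{lem:blocks}
Let $\ell_1,\dots,\ell_r$ be positive integers with sum at most $k-1$. By cloning, $P_{t,r}$ can be turned into an election with committee size $k$ in which the tips have pairwise disjoint approval sets and every tip $i$ of the $a$-th star has $f_i\ge\ell_a$.
\end{lemma}

\begin{proof}
Let $q=rt$. Clone every candidate into a party. Clone the centers so that there are $(k-1)q$ of them in total, at least $\ell_aq$ of which belong to the $a$-th star. Together with the $q$ tips, this gives $n/k=q$, and every party of the $a$-th star has at least $\ell_an/k$ supporters.
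\end{proof}

\begin{theorem}\label{thm:lower}
Let $\mathcal D$ be a nonempty domain closed under cloning voters and candidates, and let $t=\sup_{A\in\mathcal D}\sigma(A)$.
\begin{enumerate}
\item[(a)] There is a $\beta$ such that $(\alpha,\beta)$-IR is attainable on $\mathcal D$ if and only if $\alpha\ge t$. In particular, no constant approximation is attainable if $t=\infty$.
\item[(b)] If $2\le t<\infty$ and $P_{t,2}\in\mathcal D$, then $(\alpha,\beta)$-IR is attainable on $\mathcal D$ if and only if $\alpha\ge t$ and $\beta\ge t-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts, sufficiency follows from Theorem~\ref{thm:main}.

For necessity in (a), we may assume $t>1$. Take a profile in $\mathcal D$ with $n_0$ voters, $m_0$ candidates, and a star of size $s\ge2$. For $k\ge2$, add $(k-1)n_0$ clones of the center, and clone each of the $s$ candidates of the star into a party. Then $n/k=n_0$, so every tip has $f_i\ge k-1$. In any committee, one of the $s$ parties has at most $k/s$ seats. The corresponding tip approves at most $k/s+m_0$ committee members. Hence, attainability implies $\alpha(k/s+m_0)+\beta\ge k-1$ for all $k\ge2$, and so $\alpha\ge s$.

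For (b), apply Lemma~\ref{lem:blocks} with $\ell_1=\ell_2=t-1$ and $k=2t-1$. There are $2t>k$ tips, so one of them approves no committee member. As her $f$-value is at least $t-1$, we need $\beta\ge t-1$.
\end{proof}

A profile has star number one exactly when it is \emph{laminar}, in the sense that any two supporter sets are nested or disjoint. This identifies the domains that admit IR without approximation.

\begin{corollary}
IR is attainable on a domain closed under cloning voters and candidates if and only if all of its profiles are laminar.
\end{corollary}

\section{Domain Restrictions}

We now apply these results to specific domains; Table~\ref{tab:domains} gives an overview.

\begin{definition}
Let $t\ge2$. A profile satisfies
\begin{itemize}
\item \emph{voter interval (VI)} if the voters can be placed on a path so that every set $N(c)$ is connected;
\item \emph{circular VI} if the same holds with a cycle in place of the path;
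\item \emph{$t$-leaf tree} if the same holds with a tree that has at most $t$ leaves;
\item \emph{$t$-party} if, for every voter $i$, there are at most $t$ distinct sets $N(c)$ with $c\in A_i$.
\end{itemize}
\end{definition}

All four domains are closed under cloning and deleting candidates. They are also closed under cloning voters: in the first three, place the clone on an edge incident to the original voter.

\begin{proposition}\label{prop:stars}
The largest star number is $2$ for VI and circular VI profiles, and it is $t$ for $t$-leaf tree and $t$-party profiles.
\end{proposition}

\begin{proof}
Suppose that a circular VI profile has a star of size three, with its center $v$ and its tips in the cyclic order $v,i_1,i_2,i_3$. The arc $N(x_2)$ contains $v$ and $i_2$, so it contains $i_1$ or $i_3$, a contradiction. This also covers VI.

Given a star of size at least two in a $t$-leaf tree profile, root the tree at the center. No tip $i_a$ lies on the path from the root to another tip $i_b$, as she would then approve $x_b$. The subtrees rooted at the tips are therefore disjoint, and each contains a leaf. In a $t$-party profile, the bound holds because the candidates of a star have distinct supporter sets and are all approved by the center.

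Conversely, $P_{2,r}$ satisfies VI for every $r$: list each star in the order tip, center, tip. Further, $P_{t,1}$ is a $t$-leaf tree profile, and $P_{t,r}$ is a $t$-party profile for every $r$.
\end{proof}

Together with Theorems~\ref{thm:main} and~\ref{thm:lower}, this closes the gap left by the $(2,4)$ bound.

\begin{corollary}\label{cor:vi}
For every VI or circular VI election, a committee providing $(2,1)$-IR and PJR+ can be found in polynomial time. On either domain, $(\alpha,\beta)$-IR is attainable if and only if $\alpha\ge2$ and $\beta\ge1$.
\end{corollary}

The star number also explains why the \emph{candidate interval} domain, in which every approval set is an interval of a fixed candidate order, behaves so differently: it contains $P_{t,1}$ for every $t$. The same is true of the \emph{planar Euclidean} domain, in which voters and candidates are points in $\mathbb R^2$ and voters approve the candidates within distance~$1$. Indeed, put the center at the origin, the candidates at distinct unit vectors $x_1,\dots,x_t$, and the tips at $2x_1,\dots,2x_t$. Both domains are closed under cloning, so neither admits a constant approximation.

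\begin{table}[t]
\centering
\begin{tabular}{lccl}
\toprule
Domain & Star number & Guarantee & Optimal parameters\\
\midrule
laminar & $1$ & $(1,0)$ & $\alpha$ and $\beta$\\
VI, circular VI & $2$ & $(2,1)$ & $\alpha$ and $\beta$\\
$t$-party & $t$ & $(t,t-1)$ & $\alpha$ and $\beta$\\
$t$-leaf tree & $t$ & $(t,t-1)$ & $\alpha$\\
candidate interval, planar Euclidean & unbounded & no constants & \\
\bottomrule
\end{tabular}
\caption{Guarantees of the form $(\alpha,\beta)$-IR. The last column lists the parameters that we prove optimal. The previous bound for VI was $(2,4)$. That bound and the impossibility for candidate interval profiles are due to \citet{BIMP}.}
\label{tab:domains}
\end{table}

Corollary~\ref{cor:vi} concerns linear guarantees that hold for all committee sizes. We can also say exactly what is possible on VI for a given size, including nonlinear guarantees.

\begin{theorem}\label{thm:fixedk}
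A guarantee $g$ is attainable on VI for size $k$ if and only if
\[
g(\ell_1)+\dots+g(\ell_r)\le k/2
\]
for all $r$ and all positive integers $\ell_1,\dots,\ell_r$ with sum at most $k-1$. In that case, Algorithm~\ref{alg:delete} attains it.
\end{theorem}

\begin{proof}
For necessity, apply Lemma~\ref{lem:blocks} to the VI profile $P_{2,r}$. A committee providing $g$ needs at least $2\sum_a g(\ell_a)$ members to serve the tips.

For sufficiency, let $U$ be the output of Algorithm~\ref{alg:delete} with targets $g(h_i)$, and apply Lemma~\ref{lem:key} to $X=U$. If the matching has size at most one, then $|U|\le k$ because all targets are at most $k$. Otherwise, renumber its pairs so that $i_1,i_2,\dots$ appear in this order along the path. The interval $N(x_a)$ contains $i_a$ and no other voter of the matching. So, whenever $b\ge a+2$, the intervals $N(x_a)$ and $N(x_b)$ lie on different sides of $i_{a+1}$. The intervals with odd index are thus pairwise disjoint, and none of them contains $i_2$. It follows that
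\[
\sum_{a\text{ odd}}h_{i_a}\le\frac kn\sum_{a\text{ odd}}|N(x_a)|<k,
\]
and the assumption gives $\sum_{a\text{ odd}}g(h_{i_a})\le k/2$. The same holds for the even indices, whose intervals avoid $i_1$. Hence, $|U|\le k$.
\end{proof}

For example, IR is attainable on VI for $k\le2$. For $k\ge3$, taking $k-1$ ones forces $g(1)=0$, so $(\alpha,\beta)$-IR requires $\beta\ge1$. If $\alpha+\beta<3$, then $(\alpha,\beta)$-IR has $g(2)\ge1$ and $g(3)\ge2$. Taking threes and at most one two then makes the sum in Theorem~\ref{thm:fixedk} at least $\floor{2(k-1)/3}\ge(2k-4)/3$, which exceeds $k/2$ for $k\ge9$. Thus, for \emph{each} $k\ge9$, neither parameter of $(2,1)$ can be lowered while keeping the other.

\section{Relation to Extended Justified Representation}

IR implies EJR, so it is natural to ask whether PJR+ can be replaced by EJR in Theorem~\ref{thm:main}. It cannot, and we determine the exact trade-off. For $\gamma\ge1$ and $\delta\ge0$, a committee $W$ provides \emph{$(\gamma,\delta)$-EJR} if, for all $\ell$, every $\ell$-cohesive group contains a voter $i$ with $\gamma|W\cap A_i|+\delta\ge\ell$.

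\begin{theorem}\label{thm:ejr}
Let $\mathcal D$ be the domain of all profiles with star number at most $t$, where $t\ge2$ is an integer, or let $\mathcal D$ be VI and $t=2$. Let $\alpha,\gamma\ge1$. There are constants $\beta,\delta$ such that every election in $\mathcal D$ has a committee providing both $(\alpha,\beta)$-IR and $(\gamma,\delta)$-EJR if and only if
\[
\alpha\ge t\qquad\text{and}\qquad\frac{t-1}{\alpha}+\frac1\gamma\le1 .
\]
In that case, $\beta=\alpha$ and $\delta=2\gamma$ suffice.
\end{theorem}

\begin{proof}
\textbf{Sufficiency.} Let $\theta=1-t/\alpha$. By~\eqref{eq:hall}, the set $U=U_\alpha$ has at most $(1-\theta)k$ members. Every voter approves at least $\floor{f_i/\alpha}$ of them, which gives $(\alpha,\alpha)$-IR.

We select a second set $U'\subseteq C\setminus U$ by running the greedy justified candidate rule of \citet{BP23} with a larger quota. If $\theta=0$, let $U'=\emptyset$. Otherwise, let $q=n/(\theta k)$, start with $U'=\emptyset$, and go through the stages $j=k,\dots,1$. In stage $j$, as long as some candidate $c\notin U\cup U'$ has at least $jq$ supporters $i$ with $|U'\cap A_i|<j$, add $c$ to $U'$ and split a cost of $1$ equally among these supporters. A voter whose last payment is in stage $j$ pays at most $j$ times, and at most $1/(jq)$ each time. Hence, $|U'|\le n/q=\theta k$, and $W=U\cup U'$ has at most $k$ members.

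Let $V$ be $\ell$-cohesive. If $\bigcap_{i\in V}A_i\subseteq W$, then every voter in $V$ has at least $\ell$ representatives. Otherwise, some $i\in V$ has $|U'\cap A_i|\ge j$ for $j=\floor{\theta\ell}$. This is trivial if $j=0$. If $j\ge1$, it holds because $|V|\ge\theta\ell q\ge jq$, so that stage $j$ would not have ended otherwise. Since $f_i\ge\ell$ and $U\cap U'=\emptyset$, we obtain
\[
|W\cap A_i|\ge\floor{\ell/\alpha}+\floor{\theta\ell}\ge\Bigl(1-\frac{t-1}{\alpha}\Bigr)\ell-2\ge\frac\ell\gamma-2 .
\]

\textbf{Necessity.} Theorem~\ref{thm:lower} gives $\alpha\ge t$. For the second condition, take integers $p\ge2$ and $s\ge1$, and let $k=ps+1$. We construct an election with $p$ groups $G_1,\dots,G_p$ of $sq$ voters each and $q$ \emph{outside} voters, where $q$ is specified below. Thus, $n/k=q$. Some party will be approved by all of $G=G_1\cup\dots\cup G_p$, so that $G$ is $ps$-cohesive. We show that every $(\alpha,\beta)$-IR committee $W$ satisfies
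\begin{equation}\label{eq:miss}
|W\setminus A_i|\ge\frac{(t-1)(p-1)s}{\alpha}-tp\beta\qquad\text{for all }i\in G .
\end{equation}

\noindent\textbf{Case 1:} $\mathcal D$ consists of all profiles with star number at most $t$. Let $q=(t-1)p$. One party is approved exactly by $G$. In addition, each group $G_a$ has $t-1$ local parties, each approved by $G_a$ and by one outside voter who approves nothing else. This is a $t$-party profile, so it lies in $\mathcal D$ by Proposition~\ref{prop:stars}. Every outside voter has an $f$-value of at least $s$, so every local party receives at least $(s-\beta)/\alpha$ seats. A voter in $G$ disapproves $(t-1)(p-1)$ local parties, which gives~\eqref{eq:miss}.

\smallskip
\noindent\textbf{Case 2:} $\mathcal D$ is VI and $t=2$. Let $q=2p$, and order the voters as
\[
u_1,\dots,u_p,\ G_1,\dots,G_p,\ v_1,\dots,v_p .
\]
For each $a\in[p]$, party $L_a$ is approved by the interval from $u_a$ through $G_a$, and party $R_a$ by the interval from $G_a$ through $v_a$. In particular, all of $G$ approves $L_p$. A voter $i\in G_a$ approves none of $L_1,\dots,L_{a-1}$ and none of $R_{a+1},\dots,R_p$. If $a>1$, the former parties make up the approval set of $u_{a-1}$, whose $f$-value is at least $(a-1)s$. If $a<p$, the latter make up the approval set of $v_{a+1}$, whose $f$-value is at least $(p-a)s$. Hence, $|W\setminus A_i|\ge((p-1)s-2\beta)/\alpha$, which gives~\eqref{eq:miss}.

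\smallskip
If $W$ also provides $(\gamma,\delta)$-EJR, then~\eqref{eq:miss} implies
\[
ps\le\gamma\Bigl(ps+1-\frac{(t-1)(p-1)s}{\alpha}+tp\beta\Bigr)+\delta .
\]
Dividing by $\gamma ps$ and letting first $s$ and then $p$ tend to infinity yields $1/\gamma\le1-(t-1)/\alpha$.
\end{proof}

On VI, the conditions read $\alpha\ge2$ and $1/\alpha+1/\gamma\le1$. A $(2,1)$-IR committee automatically provides $(2,1)$-EJR, and this factor for EJR is optimal when $\alpha=2$. The case $\gamma=1$ gives the following impossibility.

\begin{corollary}
For all $\alpha\ge1$ and $\beta\ge0$, there is a VI election in which no committee provides both EJR and $(\alpha,\beta)$-IR.
\end{corollary}

\citet{BIMP} showed by example that PAV and the Method of Equal Shares can fail $(2,4)$-IR on VI. The corollary extends this to all constants and to all rules satisfying EJR.

\section{Discussion}

The star number determines how well individual representation can be approximated, and a single deletion algorithm achieves the best worst-case guarantee on every domain closed under cloning and deleting candidates. For voter interval profiles, the optimal bound is $(2,1)$. It is compatible with PJR+, whereas no constant bound is compatible with EJR.

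Our optimality results concern the worst case over a domain. They do not say that the rule finds an IR committee whenever a given election has one; deciding whether there is one is NP-hard \citep{BIMP}. For domains of star number $t$ that do not contain $P_{t,2}$, we have not computed the optimal additive constant, although Theorem~\ref{thm:universal} shows that Algorithm~\ref{alg:delete} attains it under the stated closure assumptions. It would also be interesting to know whether a lottery can always give each voter $f_i/\sigma(A)$ representatives in expectation while giving her $\floor{f_i/\sigma(A)}$ in every outcome.

\end{document}
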